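\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumitem}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,itemsep=.2ex,label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
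\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pnai}{$(\mathrm{P}_{\mathrm{nai}})$}
\newcommand{\head}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}

\title[Ping-pong partners in simple Lie groups]{Ping-pong partners and limit sets\\ in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E40 (Primary), 20E06, 20E42, 16U60 (Secondary)}

\begin{document}

\begin{abstract}
A ping-pong partner of an element $h$ of a group is an element $\gamma$ of infinite order such that $\langle h,\gamma\rangle=\langle h\rangle\ast\langle\gamma\rangle$.
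Let $\Gamma$ be a Zariski-dense subgroup of a non-compact, adjoint, simple real Lie group.
We prove that every finite subset of $\Gamma$ has a common partner in $\Gamma$, unless $\Gamma$ acts minimally on the Furstenberg boundary.
For discrete $\Gamma$, minimal or not, we prove that every single element has a partner, except possibly for one explicit family of matrices in $\PGL_n(\R)$ with $n$ odd.
Both results concern a question of Bekka, Cowling and de la Harpe.
We apply them to units of integral group rings, and give examples showing why the remaining cases escape projective ping-pong.
\end{abstract}

\maketitle

\section{Introduction}

Free subgroups of linear groups have been built by ping-pong since Schottky and Klein, and Tits' alternative \cite{Tits72} shows that they are plentiful.
Much less is known when one of the generators is prescribed.
Bekka, Cowling and de la Harpe \cite{BCH94} met this problem while studying reduced $\mathrm{C}^*$-algebras.
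They treated real rank one, and asked what happens in Zariski-dense subgroups of Lie groups of higher rank (see \cite[Remark~3]{BCH94} and \cite[Question~17]{dlH07}).
Soifer and Vishkautsan \cite{SV10} gave an answer for the elements of $\operatorname{PSL}_n(\Z)$ whose semisimple part is biproximal or torsion, and Janssens, Temmerman and Thilmany \cite{JTT25} for torsion elements in inner forms of $\PGL_n$.
A solution outside the types $\mathrm A_r$, $\mathrm D_{2k+1}$ and $\mathrm E_6$ was claimed in Poznansky's thesis, but its proof has a gap.
An account of this history is given in \cite[\S1.1]{JTT25}.
\medskip

The purpose of this paper is to treat elements of infinite order without any proximality assumption, in particular in the three types just mentioned.

\begin{defn}
Let $S$ be a subset of a group $\Gamma$.
An element $\gamma\in\Gamma$ of infinite order is a \textbf{partner} of $S$ if the canonical map $\langle h\rangle\ast\langle\gamma\rangle\to\Gamma$ is injective for every $h\in S$.
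Following \cite{BCH94}, the group $\Gamma$ has \textbf{property \Pnai} if each of its finite subsets has a partner.
\end{defn}

\noindent\textbf{Notation.}
In the whole paper, $G$ is the group of real points of a connected, adjoint, $\R$-simple algebraic group, and $G$ is not compact.
Complex groups are viewed as real groups, also for the Zariski topology.
We write $\Fl=G/P$ for the Furstenberg boundary, where $P$ is a minimal parabolic subgroup.
The letter $\Gamma$ denotes a Zariski-dense subgroup of $G$, not necessarily finitely generated.
\smallskip

Our first main result is the following dichotomy.

\begin{thm}\label{thm:dichotomy}
Every Zariski-dense subgroup of $G$ has property \Pnai{} or acts minimally on $\Fl$.
\end{thm}

Lattices act minimally on $\Fl$.
When $G$ has higher rank, we know of no other finitely generated discrete subgroup that does; infinitely generated ones were constructed by Dey and Hurtado \cite{DH24}.

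The second main result covers minimal actions as well, one element at a time.
We call $h\in G$ \textbf{exceptional} if $G=\PGL_n(\R)$ with $n\geq3$ odd, if exactly one of the $n$ eigenvalues $\lambda$ of $h$ satisfies $\lambda^k\in\R$ for some $k\geq1$, and if the modulus of this eigenvalue is strictly larger, or strictly smaller, than those of all the others.

\begin{thm}\label{thm:single}
Let $\Gamma\leq G$ be Zariski-dense, and let $h\in\Gamma$ generate a discrete subgroup of $G$.
If $h$ is not exceptional, then $h$ has a partner in $\Gamma$.
\end{thm}

Thus every element of every lattice of $G$ has a partner in that lattice, as soon as $G\not\cong\PGL_n(\R)$ for odd $n$.
This includes $\PGL_n(\Z)$ for all even $n$, and $\PGL_n(\Z[i])$ for all $n\geq 2$.
In some groups, the proofs give common partners whether or not the action is minimal.

\begin{cor}\label{cor:Pnai}
A discrete Zariski-dense subgroup $\Gamma\leq G$ has property \Pnai{} in each of the following cases.
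\begin{enumerate}
\item $G$ is $\PGL_3(\CC)$, $\PGL_3(\HH)$, $\PGL_4(\HH)$ or $\mathrm E_{6(-26)}$.
\item $G=\PGL_4(\R)$ and $\Gamma\leq\PGL_4(\Z)$.
\item The opposition involution of the restricted root system of $G$ is trivial.
\end{enumerate}
\end{cor}

\begin{rem}
Case (iii) is the easy one.
The real difficulty arises when the powers of $h$ do not contract any self-opposite flag variety.
The orbits of $h$ may then accumulate along orbits of a compact torus, and general position no longer keeps these away from a hypersurface.
Our strategy is to show that every unavoidable collision forces the limit set of $\Gamma$ to contain whole panels of the Tits building.
The idea that a rotation can fill up the limit set is due to Dey and Hurtado \cite{DH24}, who used it in $\SL_3(\R)$.
\end{rem}

\begin{rem}
These results do not settle the question of \cite{BCH94} completely.
They leave out exceptional elements, elliptic elements of infinite order, and common partners for the minimal actions not covered by Corollary~\ref{cor:Pnai}.
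In particular, we do not decide whether $\SL_3(\Z)$ has property \Pnai.
Example~\ref{exe:odd} shows that a positive answer would produce a free subgroup of rank two of $\SL_3(\Z)$ acting minimally on $\Fl$.
\end{rem}

Our starting point was the work of Caprace, Janssens and Thilmany \cite{CJT26}.
They introduced center-preserving representations in order to find partners, modulo the center, for subgroups of a finite group $\mathscr G$ among the units of its group ring.
Theorem~\ref{thm:single} has the following consequence for units of infinite order.

\begin{cor}[of Theorem~\ref{thm:single}]\label{cor:units}
Let $\mathscr G$ be a finite group, and let $u\in\Z[\mathscr G]^\times$ have no central positive power.
Assume one of the following.
\begin{enumerate}
\item $\mathscr G$ has no real-valued irreducible character of odd degree $>1$; for instance, $\mathscr G$ is nilpotent or has odd order.
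\item Every eigenvalue of $u$ on $\CC[\mathscr G]$ has a real power; for instance, $u$ is a bicyclic unit or a Bass unit.
\end{enumerate}
Then $u$ is part of a basis of a free subgroup of rank two of $\Z[\mathscr G]^\times$.
\end{cor}

\noindent\textbf{Outline.}
Section~\ref{sec:flags} collects facts about flags and limit sets, and reduces both theorems to finding flags that we call free.
In Section~\ref{sec:powers}, we describe the limits of the powers of an element, and the position of a generic flag relative to its image under such a limit.
Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:proper}.
Section~\ref{sec:full} contains the proof of Theorem~\ref{thm:single}, the examples, and the application to group rings.

\section{Flags and limit sets}\label{sec:flags}

\subsection{Relative position}

Write $P=M_0AN$ with $M_0$ compact and $A=\exp\fa$, and let $N^-$ be opposite to $N$.
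Let $\Sigma$ be the restricted root system, $\Delta$ its basis, $W$ its Weyl group, $w_0$ the longest element, and $\iota=-w_0$ the opposition involution of $\Delta$.
For $J\subseteq\Delta$, the corresponding objects are denoted by $\Sigma_J$, $W_J$, $w_J$ and $\iota_J$.
Recall that $\iota\neq1$ exactly in the types $\mathrm A_r$ ($r\geq2$), $\mathrm D_r$ ($r\geq5$ odd) and $\mathrm E_6$.
We number the diagram $\mathrm E_6$ as the chain $1,3,4,5,6$, with $2$ attached to $4$.

The points of $\Fl$, called \textbf{flags}, are the chambers of a thick spherical building.
We write $\xi_\alpha\in\Fl_\alpha$ for the vertex of type $\alpha\in\Delta$ of a flag $\xi$.
The \textbf{$J$-residue} of $\xi$ is the set of flags $\eta$ with $\eta_\alpha=\xi_\alpha$ for all $\alpha\notin J$, and $\{\alpha\}$-residues are called \textbf{$\alpha$-panels}.
Let $o=P$ and $o^-=w_0P$.
A pair $(\eta,\xi)$ has \textbf{position} $w\in W$ if it lies in the $G$-orbit of $(wo,o^-)$.
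We write $\eta\pitchfork_\alpha\xi$ if $\eta_\alpha$ is opposite to $\xi_{\iota\alpha}$, or equivalently, if $w\in W_{\Delta\setminus\{\alpha\}}$.
Let $D_\alpha(\xi)$ be the set of flags $\eta$ for which this fails.
As $\eta$ runs over an $\alpha$-panel, the position takes two values $w$ and $ws_\alpha$.
Hence every $\alpha$-panel meets $D_\alpha(\xi)$.

For a flag or a vertex $x$, let $\fn(x)$ be the Lie algebra of the unipotent radical of its stabilizer.
The Killing form $\langle\cdot,\cdot\rangle$ of $\fg$ identifies $\fn(x)$ with the cotangent space at $x$.
The conormal space of the $G$-orbit of a pair $(x,y)$ consists of the covectors $(Y,-Y)$ with $Y\in\fn(x)\cap\fn(y)$.
In particular,
\begin{equation}\label{eq:transverse}
\eta\pitchfork_\alpha\xi\iff\fn(\eta_\alpha)\cap\fn(\xi_{\iota\alpha})=0.
\end{equation}

For each $\alpha\in\Delta$, fix a proximal irreducible representation $V_\alpha$ of $G$ whose highest restricted weight is a multiple of the fundamental weight of $\alpha$ (see \cite[\S2]{Benoist97}).
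We arrange that $V_{\iota\alpha}\cong V_\alpha^*$, and choose Euclidean norms for which $A$ is self-adjoint.
The stabilizer of $\xi$ fixes a unique line in $V_\alpha$ and a unique line in $V_\alpha^*$.
Let $p_\alpha(\xi)$ and $f_\alpha(\xi)$ be unit vectors spanning them.
Then $\eta\pitchfork_\alpha\xi$ if and only if $f_\alpha(\xi)(p_\alpha(\eta))\neq0$.

A property holds for \textbf{generic} flags if it holds on a non-empty Zariski-open subset of $\Fl$.
A semialgebraic set of measure zero lies in a proper subvariety, so Sard's theorem for semialgebraic maps gives generic statements.

\subsection{Limit sets}

An element $g\in G$ is \textbf{loxodromic} if $g=xm\exp(\lambda)x^{-1}$ with $x\in G$, $m\in M_0$ and $\lambda=\lambda(g)$ in the open positive chamber of $\fa$.
Its attracting and repelling flags are $g^+=xo$ and $g^-=xo^-$.
We say that $g$ is \textbf{standard} if one can take $x=1$.
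Conjugation by $g$ then contracts $N^-$ and expands $N$.

\begin{thm}[Benoist \cite{Benoist97}]\label{thm:Benoist}
The group $\Gamma$ has a unique minimal non-empty closed invariant subset $\Lambda\subseteq\Fl$, called its \textbf{limit set}.
As $g$ runs over the loxodromic elements of $\Gamma$, the pairs $(g^+,g^-)$ form a dense subset of $\Lambda\times\Lambda$, and the vectors $\lambda(g)$ are not contained in a finite union of linear hyperplanes.
\end{thm}

Every non-empty open subset of $\Lambda$ is Zariski-dense in $\Fl$, since finitely many of its translates cover $\Lambda$.
The next lemma is a form of a result of Guivarc'h and Raugi \cite{GR07}; we include the short proof.

\begin{lem}\label{lem:holonomy}
Suppose that $\Gamma$ contains a standard loxodromic element $g$.
For $\gamma\in\Gamma\cap N^-M_0AN$, let $m(\gamma)$ be its component in $M_0$.
The closure of the set of all $m(\gamma)$ contains the identity component $M_0^\circ$.
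\end{lem}

\begin{proof}
Let $k\to\infty$ in such a way that $m(g)^k\to1$.
If $\gamma'=vp$ with $v\in N^-$ and $p\in P$, then $\gamma g^k\gamma'=\gamma(g^kvg^{-k})g^kp$, so $m(\gamma g^k\gamma')\to m(\gamma)m(\gamma')$.
The closure $M_1$ is thus a compact semigroup in $M_0$, hence an algebraic subgroup.
If $\dim M_1<\dim M_0$, then $\Gamma$ lies in the semialgebraic null set $N^-M_1AN\cup(G\setminus N^-P)$, which contradicts Zariski-density.
\end{proof}

We say that $\Lambda$ is \textbf{$\alpha$-saturated} if it is a union of $\alpha$-panels.
Any two flags are joined by a gallery, so $\Lambda=\Fl$ if this holds for all $\alpha\in\Delta$.

\begin{lem}\label{lem:saturation}
Let $C\subseteq\Lambda$ be a compact semialgebraic submanifold of $\Fl$.
If $C$ meets $D_\alpha(\xi)$ for all $\xi$ in a non-empty open subset of $\Lambda$, then $\Lambda$ is $\alpha$-saturated.
\end{lem}

\begin{proof}
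By Sard's theorem, $C$ is transverse to all orbits of the stabilizer of a generic flag $\xi$.
By Theorem~\ref{thm:Benoist}, the given open set contains such a flag of the form $\xi=g^-$ with $g\in\Gamma$ loxodromic.
After a conjugation, we may assume that $g$ is standard.

Now $C$ meets a cell $N^-wo$ with $w\geq s_\alpha$ in the Bruhat order.
By transversality, $N^-C$ is open, so $C$ also meets the cell $N^-s_\alpha o$.
Set $N'=N^-\cap s_\alpha N^-s_\alpha^{-1}$ and $N_\alpha=N\cap s_\alpha N^-s_\alpha^{-1}$.
The map $(v,x)\mapsto vxs_\alpha o$ is an open embedding of $N'\times N_\alpha$ in $\Fl$, in which this cell is given by $x=1$.
By transversality, for every $x\in N_\alpha$ close to $1$ there is $v(x)$ in a fixed compact subset of $N'$ with $v(x)xs_\alpha o\in C$.

Let $x\in N_\alpha$ be arbitrary.
Then $x_k=g^{-k}xg^k\to1$, and
\[
g^kv(x_k)x_ks_\alpha o=\big(g^kv(x_k)g^{-k}\big)xs_\alpha o\longrightarrow xs_\alpha o.
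\]
So $\Lambda$ contains the closure of $N_\alpha s_\alpha o$, which is an $\alpha$-panel.
The union of the $\alpha$-panels contained in $\Lambda$ is closed and $\Gamma$-invariant, hence equal to $\Lambda$.
\end{proof}

\subsection{Free flags}

For $x\in G$, let $\|x\|_\alpha$ be its operator norm on $V_\alpha$, and set
\[
c_\alpha(x,\xi)=\frac{|f_\alpha(\xi)(xp_\alpha(\xi))|}{\|x\|_\alpha}.
\]
A flag $\xi$ is \textbf{$\alpha$-free} for $h\neq1$ if $\inf\{c_\alpha(h^n,\xi)\mid n\in\Z,\ h^n\neq1\}>0$.
It is \textbf{free} for $h$ if it is $\alpha$-free for some $\alpha$.
The functions $c_\alpha(x,\cdot)$ are equicontinuous, so the free flags form an open set.
The following is a version of the usual ping-pong argument.

\begin{lem}\label{lem:pingpong}
Let $S\subseteq G\setminus\{1\}$ be finite.
If some $\xi\in\Lambda$ is free for every $h\in S$, then $S$ has a partner in $\Gamma$.
\end{lem}

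\begin{proof}
Fix $h\in S$, a root $\alpha$ for which $\xi$ is $\alpha$-free, and the corresponding infimum $c$.
Let $B$ be the set of lines in $V_\alpha$ spanned by a unit vector within $c/4$ of $p_\alpha(\xi)$, and let $B'=\bigcup_{h^n\neq1}h^nB$.
If $f$ is a unit linear form within $c/4$ of $\pm f_\alpha(\xi)$, then $|f|\geq c/2$ on the unit vectors of the lines in $B'$.
Since $f_\alpha(\xi)$ vanishes on $p_\alpha(\xi)$, the sets $B$ and $B'$ are disjoint.

Choose a loxodromic $g\in\Gamma$ with both $g^\pm$ so close to $\xi$ that, for every $h\in S$, the vectors $p_\alpha(g^\pm)$ and $f_\alpha(g^\pm)$ are within $c/8$ of $p_\alpha(\xi)$ and $f_\alpha(\xi)$, up to sign.
As $k\to+\infty$, the projective maps $g^{\pm k}$ converge to the constant $\R p_\alpha(g^\pm)$, uniformly on the set where $|f_\alpha(g^\mp)|\geq c/2$.
So there is $k_0$, independent of $h\in S$, such that $g^kB'\subseteq B$ for $|k|\geq k_0$.
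By the ping-pong lemma, $g^{k_0}$ is a partner of $S$.
\end{proof}

\begin{lem}\label{lem:torsion}
If $h\neq1$ has finite order, then generic flags are free for $h$.
\end{lem}

\begin{proof}
It suffices to find $\alpha\in\Delta$ such that every semisimple $x\neq1$ satisfies $x\xi\pitchfork_\alpha\xi$ for some, hence for generic, $\xi$.
In rank one, distinct flags are opposite and there is nothing to prove.
If $\Sigma$ has type $\mathrm A_r$, the building comes from a projective space.
We take a point $p$ with $xp\neq p$ and a hyperplane through $p$ that misses $xp$.

In the other cases, let $G'$ be $G$ if $G$ is complex, and the complexification of $G$ otherwise.
Let $\delta$ be the dominant short root of $G'$, all roots being short in simply laced types.
Let $P'$ be the standard parabolic subgroup whose Levi factor has as simple roots those orthogonal to $\delta$.
In the Satake diagrams \cite[Ch.~X]{Helgason78}, the nodes not orthogonal to $\delta$ are white, except for $\mathfrak{sl}_n(\HH)$, $\mathfrak{so}(2k-1,1)$ and $\mathfrak e_{6(-26)}$, which were treated above.
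So $P'$ is conjugate to a parabolic subgroup coming from $G$, and the corresponding flag variety of $G$ is Zariski-dense in $G'/P'$.

The short roots generate the root lattice.
After conjugating in $G'$, we may therefore assume that $x$ lies in the standard maximal torus and that $\delta(x)\neq1$.
The orbit of the base point of $G'/P'$ under the rank one subgroup attached to $\delta$ is a projective line, on which $x$ acts non-trivially.
Any two of its points are opposite, since $s_\delta\delta=-\delta$.
Hence $x$ sends a generic point of $G'/P'$ to an opposite point, and any $\alpha$ belonging to the type of this flag variety will do.
\end{proof}

\section{Limits of the powers of an element}\label{sec:powers}

In this section, $h\in G$ generates an unbounded subgroup.

\subsection{Limit maps}

Write the real Jordan decomposition as $h=h_e\exp(X)\exp(E)$, with $h_e$ elliptic, $X$ hyperbolic and $E$ nilpotent.
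By the Jacobson--Morozov theorem, there is a homomorphism $\SL_2(\R)\to G$ whose image centralizes $h_e$ and $X$, and whose differential sends the standard basis to a triple $(E,H,F)$.
It is trivial if $E=0$.
Let $\sigma$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $T$ be the closure of $\langle h_e\rangle$.
Thus $T$ is a compact abelian group commuting with $\sigma$.
A computation in $\SL_2(\R)$ gives
\begin{equation}\label{eq:powers}
h^n=\exp(F/n)\,h_e^n\,\exp\big(nX+(\log n)H\big)\,\sigma\,\exp(F/n)\qquad(n\geq1).
\end{equation}

After a conjugation, we may assume that $X,H\in\fa$ and that $X+\varepsilon H$ is dominant for all small $\varepsilon>0$.
Set
\[
I=\{\alpha\in\Delta\mid\alpha(X)=\alpha(H)=0\},\qquad\Theta=\Delta\setminus I.
\]
The set $\Theta$ is not empty, and we call its elements the \textbf{gaps} of $h$.
Let $M$ be the centralizer of $X$ and $H$.
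It contains $T$, is normalized by $\sigma$, and is the common Levi factor of a standard parabolic subgroup $MU$ and of its opposite $MU^-$.
Their Lie algebras are denoted by $\fm$, $\fq$ and $\fq^-$.
We write $Y\mapsto\bar Y$ for the projection $\fg\to\fm$ that is orthogonal for the Killing form.
For $\alpha\in I$, let $\fm_\alpha$ be the simple ideal of $\fm$ containing $\fg_\alpha$.
It only depends on the connected component of $\alpha$ in $I$.
For $\alpha\in\Theta$, set $\fm_\alpha=0$.

Forgetting the unipotent factor defines $M$-equivariant submersions
\[
\pi\colon U^-Mo\to Mo,\qquad\pi'\colon UMo^-\to Mo^-,
\]
whose domains are Zariski-open.
Set $\Omega=\sigma^{-1}U^-Mo\cap UMo^-$, and for $m\in M$ define
\[
z_m\colon\Omega\to Mo,\qquad z_m\xi=\pi(m\sigma\xi).
\]
Since $U$ fixes $Mo$ pointwise, the position of $(z_m\xi,\xi)$ is that of $(z_m\xi,\pi'\xi)$, and so it lies in $W_I$.

We call a flag $\xi$ \textbf{$\alpha$-safe} for $h$ if $\liminf_{n\to+\infty}c_\alpha(h^n,\xi)>0$.
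Since $V_{\iota\alpha}\cong V_\alpha^*$, a flag is $\alpha$-safe for $h^{-1}$ if and only if it is $\iota\alpha$-safe for $h$.

\begin{lem}\label{lem:safe}
Let $\xi\in\Omega$.
\begin{enumerate}
\item The accumulation points of $(h^n\xi)_{n\geq1}$ are the flags $z_t\xi$ with $t\in T$.
\item The flag $\xi$ is $\alpha$-safe if and only if $z_t\xi\pitchfork_\alpha\xi$ for all $t\in T$. This always holds if $\alpha\in\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $b_n=\exp(nX+(\log n)H)$ fix $Mo$ pointwise and contract $U^-$.
So they converge to $\pi$ locally uniformly, and (i) follows from \eqref{eq:powers}.
On $V_\alpha$, the operators $b_n/\|b_n\|_\alpha$ converge to a projection $\Pi$, which sends $p_\alpha(\eta)$ to a non-zero multiple of $p_\alpha(\pi\eta)$ for $\eta\in U^-Mo$.
The accumulation points of $h^n/\|h^n\|_\alpha$ are therefore the operators $t\Pi\sigma$ with $t\in T$, up to positive scalars.
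This gives (ii).
\end{proof}

\begin{lem}\label{lem:projection}
Let $\alpha\in\Delta$, $v\in U^-$, $\eta'\in Mo$ and $\eta=v\eta'$.
\begin{enumerate}
\item We have $\fn(\eta'_\alpha)\cap\fm\subseteq\fm_\alpha$. The map $\Ad(v)$ sends this space onto $\fn(\eta_\alpha)\cap\fq^-$, with inverse $Y\mapsto\bar Y$.
\item The pull-back $\pi^*\colon\fn(\eta')\to\fn(\eta)$ is given by $\pi^*Y=\Ad(v)\bar Y$. It sends $\fn(\eta'_\alpha)$ onto $\fn(\eta_\alpha)\cap\fq^-$.
\end{enumerate}
The same holds for $\pi'$, with $U$, $o^-$, $\fq$ in place of $U^-$, $o$, $\fq^-$, with vertices of type $\iota\alpha$, and with the same ideal $\fm_\alpha$.
\end{lem}

\begin{proof}
The map $\pi$ is $U^-$-invariant and $M$-equivariant, so we may assume that $\eta=\eta'=o$.
All the spaces involved are then sums of root spaces, and the differential of $\pi$ is the projection of $\operatorname{Lie}(N^-)$ onto its intersection with $\fm$.
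\end{proof}

\subsection{Domestic roots}

For $m\in M$, the position of $(z_m\xi,\xi)$ is constant on a largest non-empty Zariski-open subset $\Omega_m\subseteq\Omega$.
Borrowing a word from the theory of buildings \cite{PVM19}, we say that $\alpha$ is \textbf{domestic} for $z_m$ if $z_m\xi\in D_\alpha(\xi)$ for generic, hence for all, $\xi\in\Omega$.
Let $J(m)\subseteq I$ be the set of these roots, and set
\[
J_h=\bigcup_{t\in T}J(t).
\]
The map $z_m$ is not an element of $G$, but the space $\fz_m$ below plays the role of its centralizer:
\[
\fs=\fq\cap\Ad(\sigma^{-1})\fq^-,\qquad
\fc_m=\{Y\in\fm\mid\Ad(m\sigma)Y=Y\},\qquad
\fz_m=\{Y\in\fs\mid\bar Y\in\fc_m\}.
\]
Note that $\fs$ is the sum of the eigenspaces of $H$ with non-negative eigenvalue in the centralizer of $X$.
Finally, set
\[
\fk_\alpha(m,\xi)=\fn(\xi_\alpha)\cap\fn(\xi_{\iota\alpha})\cap\fz_m.
\]

\begin{lem}\label{lem:conormal}
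Let $\Phi\colon\Omega\to\Fl_\alpha\times\Fl_{\iota\alpha}$ be the map $\xi\mapsto((z_m\xi)_\alpha,\xi_{\iota\alpha})$.
It is transverse at $\xi$ to the $G$-orbit of $\Phi(\xi)$ if and only if $\fk_\alpha(m,\xi)=0$.
Moreover,
\begin{equation}\label{eq:conormal}
\fk_\alpha(m,\xi)=\fn((z_m\xi)_\alpha)\cap\fn(\xi_{\iota\alpha})\qquad\text{for }\xi\in\Omega_m.
\end{equation}
\end{lem}

\begin{proof}
Write $s=m\sigma$ and $\eta=z_m\xi=\pi(s\xi)$.
For $Y\in\fn(\eta_\alpha)\cap\fn(\xi_{\iota\alpha})$, the pull-back by $\Phi$ of the conormal vector $(Y,-Y)$ is $\Ad(s^{-1})\pi^*Y-Y$.
We show that the kernel of this map is $\fk_\alpha(m,\xi)$.
Both assertions follow, because $\Phi$ sends the open set $\Omega_m$ into a single orbit.

Let $Y$ lie in the kernel.
Then $Y\in\fn(\eta)\subseteq\fq$.
By Lemma~\ref{lem:projection}, the element $\Ad(s)Y=\pi^*Y$ lies in $\fn((s\xi)_\alpha)\cap\fq^-$, and its projection to $\fm$ is $\bar Y$.
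As $\Ad(s)$ commutes with this projection, we get $Y\in\fk_\alpha(m,\xi)$.

Conversely, let $Y\in\fk_\alpha(m,\xi)$.
Then $\Ad(s)Y$ lies in $\fn((s\xi)_\alpha)\cap\fq^-$ and projects to $\bar Y$, so that $\bar Y\in\fn(\eta_\alpha)$.
Write $\xi=u\pi'(\xi)$ with $u\in U$.
Since $Y\in\fn(\xi_{\iota\alpha})\cap\fq$, Lemma~\ref{lem:projection} gives $Y=\Ad(u)\bar Y$.
But $u$ fixes $\eta$, so $Y\in\fn(\eta_\alpha)$.
Now $\pi^*Y$ and $\Ad(s)Y$ are elements of $\fn((s\xi)_\alpha)\cap\fq^-$ with the same projection to $\fm$, hence they are equal.
\end{proof}

\begin{cor}\label{cor:domestic}
The following assertions hold.
\begin{enumerate}
\item Each $J(m)$ is stable under $\iota$, and $J_{h^{-1}}=J_h\subseteq I\cap\iota I$.
\item Let $\alpha\notin J_h$. For generic $\xi$, the map $t\mapsto((z_t\xi)_\alpha,\xi_{\iota\alpha})$ from $T$ to $\Fl_\alpha\times\Fl_{\iota\alpha}$ is transverse to every $G$-orbit.
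\item If $\xi$ is both $\alpha$-safe and $\iota\alpha$-safe for $h$, then generic flags close to $\xi$ are $\alpha$-free for $h$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:transverse} and \eqref{eq:conormal}, we have $\alpha\notin J(m)$ if and only if $\fk_\alpha(m,\xi)=0$ for generic $\xi$.
This condition is symmetric in $\alpha$ and $\iota\alpha$.
By the proof of Lemma~\ref{lem:safe}, we have $\alpha\in J_h$ if and only if some accumulation point $L$ of $h^n/\|h^n\|_\alpha$ satisfies $f_\alpha(\xi)(Lp_\alpha(\xi))=0$ for all $\xi$.
Transposing gives $J_{h^{-1}}=\iota J_h$, and (i) follows.

The group generated by $T$ and $\sigma$ is diagonalizable on $\fm\otimes\CC$, so the spaces $\fz_t$ with $t\in T$ are finite in number.
If $\alpha\notin J_h$, there is thus a non-empty Zariski-open $\Omega'\subseteq\Omega$ on which $\fk_\alpha(t,\xi)=0$ for all $t\in T$.
By Lemma~\ref{lem:conormal}, the map $(\xi,t)\mapsto((z_t\xi)_\alpha,\xi_{\iota\alpha})$ on $\Omega'\times T$ is transverse to each of the finitely many $G$-orbits.
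Sard's theorem gives (ii).

In the situation of (iii), we have $\alpha\notin J_h$.
There is a neighborhood of $\xi$ on which $c_\alpha(h^n,\cdot)$ is uniformly bounded away from $0$ for all but finitely many $n\in\Z$.
It remains to check that $h^n\eta\pitchfork_\alpha\eta$ for fixed $n\neq0$ and generic $\eta$.
The position of $(h^n\eta,\eta)$ is generically constant.
So every $Y\in\fn((h^n\eta)_\alpha)\cap\fn(\eta_{\iota\alpha})$ has zero pull-back $\Ad(h^{-n})Y-Y$.
In particular $Y\in\fn(\eta_\alpha)$, and $Y$ is centralized by $h_e^n$, $X$ and $E$.
By the representation theory of $\SL_2$, it lies in $\fs$, and $\bar Y$ is fixed by $\sigma$.
Hence $Y\in\fk_\alpha(h_e^n,\eta)=0$, and we conclude by \eqref{eq:transverse}.
\end{proof}

If $\alpha\in\Theta\cap\iota\Theta$, then every flag in $\Omega$ is $\alpha$-safe and $\iota\alpha$-safe, and Corollary~\ref{cor:domestic} is all we need.
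In the opposite case we shall determine $J(m)$.
We use the following theorem of Leeb, in the form given by Abramenko and Brown \cite[Proposition~4.2]{AB09}: \emph{a non-trivial automorphism of a thick spherical building sends some non-empty simplex to an opposite simplex}.
The device of passing to a residue comes from the study of domestic automorphisms, see \cite{PVM19}.

\begin{prop}\label{prop:structure}
Suppose that $\Theta\cap\iota\Theta=\varnothing$.
Let $m\in M$ and $J=J(m)$.
Then $(z_m\xi,\xi)$ has position $w_J$ for $\xi\in\Omega_m$.
Each connected component of $J$ has type $\mathrm A$ and is reversed by $\iota$.
More precisely:
\begin{enumerate}
\item In type $\mathrm A_r$, the set $J$ is empty or an interval stable under $\iota$.
\item In type $\mathrm D_r$, we have $E=0$, the set $I$ is connected, and no two roots in $J$ are adjacent.
\item In type $\mathrm E_6$, the set $J$ is empty or equal to $\{3,4,5\}$.
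\end{enumerate}
In all cases, $J_h=J(t_0)$ for some $t_0\in T$, and $J_h$ lies in a single component of $I$.
\end{prop}

\begin{proof}
Let $J'$ be any $\iota$-stable set with $J\subseteq J'\subseteq I$, and let $R$ be the $J'$-residue of a flag $\xi\in\Omega_m$.
The domains of $\pi$ and $\pi'$ are unions of $I$-residues and of $\iota I$-residues respectively, so $R\subseteq\Omega$.
On each $I$-residue of its domain, $\pi$ agrees with an element of $U^-$.
Thus $z_m$ maps $R$ isomorphically onto a $J'$-residue.
This residue is opposite to $R$, because the position of $(z_m\xi,\xi)$ lies in $W_J$.
Composing $z_m$ with the projection onto $R$, we obtain an automorphism $\theta$ of the building $R$.
It acts on types by $\iota_{J'}\iota$.
For $\eta\in R$ and $\alpha\in J'$, we have $z_m\eta\pitchfork_\alpha\eta$ if and only if $\theta(\eta_\alpha)$ is opposite to $\eta_{\iota\alpha}$ in $R$.

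Take first $J'=J$.
Then $\theta$ sends no simplex to an opposite one, so $\theta$ is the identity.
This means that $\xi$ is the projection of $z_m\xi$ onto $R$, that is, the position is $w_J$.
It also gives $\iota=\iota_J$ on $J$, so each component of $J$ is $\iota$-stable.
This proves (i).

In type $\mathrm D_r$, the set $\Theta$ consists of one of the two nodes exchanged by $\iota$.
So $I$ is connected, and $X$, $H$ lie on one line.
We have $X\neq0$: otherwise $H$ would be dominant and conjugate to $-H$, and $\Theta$ would be $\iota$-stable.
Since $\sigma$ fixes $X$ and negates $H$, we get $H=E=0$.
The set $J$ lies in the chain of nodes fixed by $\iota$, and $\iota_J$ is trivial.
This proves (ii).

In type $\mathrm E_6$, we have $\varnothing\neq\Theta\subseteq\{1,3,5,6\}$.
The only possible components of $J$ are therefore $\{2\}$, $\{4\}$ and $\{3,4,5\}$, and no two of them can occur together.
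If $J=\{2\}$ or $J=\{4\}$, take $J'=\{2,4\}$.
Calling the vertices of type $J$ points, we find that $\theta$ is a duality of a projective plane with $p\in\theta(p)$ for every point $p$.
Let $\ell=\theta(p)$ and $x=\theta(\ell)$, so that $x\in\ell$.
For each point $q\neq x$ of $\ell$, the line $\theta(q)$ contains $q$ and $x$, hence equals $\ell$.
This contradicts injectivity and proves (iii).

In cases (i) and (iii), the sets $J(t)$ are nested.
In case (ii), we have $\fz_t\subseteq\fm=\fz_1$, so $J(t)\subseteq J(1)$.
The last assertion follows.
\end{proof}

\section{Groups with a proper limit set}\label{sec:proper}

\subsection{Towards the proof of Theorem~\ref{thm:dichotomy}}

We keep the notation of Section~\ref{sec:powers}, and assume in addition that $h\in\Gamma$.
By Lemma~\ref{lem:safe}, we have $z_t\xi\in\Lambda$ for all $t\in T$ and $\xi\in\Lambda\cap\Omega$.
We begin with the roots that are not domestic.

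\begin{prop}\label{prop:nondomestic}
Let $\alpha\notin J_h$.
If $\Lambda$ is not $\alpha$-saturated, then generic flags in $\Lambda$ are $\alpha$-safe and $\iota\alpha$-safe for $h$.
\end{prop}

\begin{proof}
Let $\xi\in\Lambda\cap\Omega$ satisfy Corollary~\ref{cor:domestic}(ii), and suppose that $\xi$ is not $\alpha$-safe.
Then the map $t\mapsto((z_t\xi)_\alpha,\xi_{\iota\alpha})$ meets a non-open $G$-orbit transversally.
Hence the map $t\mapsto((z_t\xi)_\alpha,\xi'_{\iota\alpha})$ meets that orbit for all $\xi'$ close to $\xi$.
In other words, the $T$-orbit $\{z_t\xi\mid t\in T\}\subseteq\Lambda$ meets $D_\alpha(\xi')$ for all such $\xi'$.
This contradicts Lemma~\ref{lem:saturation}.

Since $J_{h^{-1}}=J_h$, the same argument shows that generic flags in $\Lambda$ are $\alpha$-safe for $h^{-1}$, that is, $\iota\alpha$-safe for $h$.
\end{proof}

For a domestic root, the $T$-orbit always meets $D_\alpha(\xi)$, but in general not transversally.
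We will magnify a curve of $\Lambda$ at the point of contact.
The next lemma provides the curve.

Until the end of the proof of Proposition~\ref{prop:domestic}, assume that $\Theta\cap\iota\Theta=\varnothing$ and that $J=J_h=J(t_0)$ is not empty.
By Proposition~\ref{prop:structure}, the ideal $\fm_\alpha$ is the same for all $\alpha\in J$; we denote it by $\fm_*$.
For a component $K$ of $J$, let $\alpha_K$ and $\iota\alpha_K$ be its end nodes, and let $\beta_K$ be its highest root.
It is the only positive root of $\Sigma_K$ involving both end nodes.
Suppose that $K$ is a component of $J(t)$, and that $(z_t\xi,\xi)=x\cdot(w_{J(t)}o,o^-)$ with $\xi\in\Omega_t$ and $x\in G$.
Then \eqref{eq:conormal} gives
\begin{equation}\label{eq:highest}
\fk_{\alpha_K}(t,\xi)=\Ad(x)\fg_{-\beta_K}.
\end{equation}

\begin{lem}\label{lem:derivative}
Suppose that the Lie algebra $\ft$ of $T$ does not centralize $\fm_*$.
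Then there is $Z\in\ft$ such that $\langle Z,\fk_{\alpha_K}(t_0,\xi)\rangle\neq0$ for generic $\xi$ and for every component $K$ of $J$.
\end{lem}

\begin{proof}
Fix $K$, and write $\alpha=\alpha_K$.
For $t\in T$, let $\fj_t$ be the span of the elements $\bar Y$ with $Y\in\fk_\alpha(t,\xi)$ and $\xi\in\Omega_t$.
The centralizer of $t\sigma$ in $M$ commutes with $z_t$, so it preserves $\fj_t$.
Thus $\fj_t$ is an ideal of $\fc_t$.
By Lemma~\ref{lem:projection}, the space $\fj=\fj_{t_0}$ is non-zero and contained in $\fm_*$.
Since $\ft$ is not a finite union of proper subspaces, it suffices to show that $\ft$ is not orthogonal to $\fj$.
Suppose that it is.

The Killing form is non-degenerate on $\fc_{t_0}$, which is the fixed space of a semisimple isometry of $\fm$.
Moreover $\ft\subseteq\fc_{t_0}$.
From $\langle[\ft,\fj],\fc_{t_0}\rangle=\langle\ft,[\fj,\fc_{t_0}]\rangle=0$ we deduce that $T^\circ$ centralizes $\fj$.

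Let $t\in T^\circ t_0$.
It follows that $\fk_\alpha(t_0,\xi)\subseteq\fk_\alpha(t,\xi)$ for generic $\xi$, so $\alpha\in J(t)$.
The component of $\alpha$ in $J(t)$ is $\iota$-stable and contained in $J$, hence it is $K$.
By \eqref{eq:highest}, the two spaces have the same dimension and depend continuously on $\xi$.
Therefore $\fj_t=\fj$, and $\fj$ is normalized by $\fc_t$ for every $t\in T^\circ t_0$.

The element $t_0\sigma$ fixes $\fj$, so it preserves $\fm_*$.
Decompose $\fm_*\otimes\CC$ into joint eigenspaces for $T^\circ$ and $t_0\sigma$.
All the eigenvalues have modulus one.
An eigenspace on which $T^\circ$ acts non-trivially is therefore fixed by $t\sigma$ for a suitable $t\in T^\circ t_0$.
So $[\ft,\fm_*]$ normalizes $\fj$.
The subalgebra generated by $[\ft,\fm_*]$ is normalized by the centralizer of $\ft$ in $\fm_*$, which is a complement of $[\ft,\fm_*]$.
It is thus a non-zero ideal, hence all of $\fm_*$.
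We conclude that $\fj$ is an ideal of $\fm_*$, so $\fj=\fm_*$.
Then $\ft$ centralizes $\fm_*$, a contradiction.
\end{proof}

\begin{prop}\label{prop:domestic}
If $\ft$ does not centralize $\fm_*$, then $\Lambda$ is $\alpha$-saturated for every $\alpha\in J$.
\end{prop}

\begin{proof}
Let $z=z_{t_0}$, and let $Z$ be given by Lemma~\ref{lem:derivative}.
By Theorem~\ref{thm:Benoist}, there is a loxodromic $g\in\Gamma$ for which the numbers $\beta_K(\lambda(g))$ are pairwise distinct.
Replacing $g$ by a conjugate in $\Gamma$, we may assume that $g^-$ lies in $\Omega_{t_0}$ and satisfies the conclusion of Lemma~\ref{lem:derivative}.
We now conjugate $\Gamma$, $z$ and $Z$ together so that $g$ becomes standard.
The earlier normalization of $h$ will not be used again in this proof.

\head{Step 1}{A sequence of curves.}

Fix $\gamma=v\,m(\gamma)\,a\,n\in\Gamma\cap N^-M_0AN$, and let $k\to\infty$ in such a way that $m(g)^k\to1$.
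Then
\[
\gamma_k=g^k\gamma g^k=v_km_k\exp(\lambda_k)n_k,
\]
where $v_k\to1$ in $N^-$, $n_k\to1$ in $N$, $m_k\to m(\gamma)$, and $\lambda_k=\log a+2k\lambda(g)$.
The flags $\xi_k=\gamma_k^{-1}o^-=n_k^{-1}o^-$ lie in $\Lambda$ and converge to $o^-$.
Consider the curves
\[
y_k(s)=n_k\exp(sZ)z\xi_k,\qquad y(s)=\exp(sZ)zo^-.
\]
Then $y_k\to y$ smoothly near $s=0$.
Since $\exp(sZ)z\xi_k\in\Lambda$, we have
\begin{equation}\label{eq:curve}
v_km_k\exp(\lambda_k)\,y_k(s)\in\Lambda.
\end{equation}

Let $U_J^-=N^-\cap w_JN^-w_J^{-1}$.
We use the chart $(u,x)\mapsto u\exp(x)w_Jo$ of $\Fl$, where $u\in U_J^-$ and $x\in\bigoplus_{\mu\in\Sigma_J^+}\fg_\mu$.
In this chart, the cell $N^-w_Jo$ is given by $x=0$.
For large $k$, the pair $(z\xi_k,\xi_k)$ has position $w_J$, so $y_k(0)$ lies in this cell, as does $y(0)$.
The second coordinates $x_k(s)$ and $x(s)$ of our curves thus vanish at $s=0$, and
\[
x_k(s)=s\,x_k'(0)+O(s^2)\quad\text{uniformly in }k,\qquad x_k'(0)\to x'(0).
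\]
Write $y(0)=uw_Jo$.
By \eqref{eq:highest} and the choice of $Z$, the covectors in $\Ad(u)\fg_{-\beta_K}$ do not all vanish on $y'(0)$.
These covectors are conormal to the cell, and they read off the component of $x'(0)$ in $\fg_{\beta_K}$.
This component $x_K$ is therefore non-zero, for every $K$.

\head{Step 2}{The limit set contains a root sphere.}

Let $K$ be the component containing $\alpha$, and write $\beta=\beta_K$.
Fix a real number $\tau\neq0$, and take $s=\tau e^{-\beta(\lambda_k)}$ in \eqref{eq:curve}.
The element $\exp(\lambda_k)$ contracts the first coordinate of $y_k(s)$ to $1$.
It multiplies the component of $x_k(s)$ in $\fg_\mu$ by $e^{\mu(\lambda_k)}$.
For $\mu\in\Sigma_K^+$, the result tends to $\tau x_K$ if $\mu=\beta$, and to $0$ otherwise.

If $J$ has another component $K'$, then $K'=\{\beta'\}$ by Proposition~\ref{prop:structure}.
The corresponding coordinate tends to $0$ if $\beta'(\lambda(g))<\beta(\lambda(g))$, and to infinity otherwise.
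The $J$-residue of $o$ is the product of the residues attached to the components of $J$.
In the factor attached to $K'$, our points converge to $s_{\beta'}o$ in the first case and to $o$ in the second.

Let $w$ be the product of $w_K$ and of the reflections $s_{\beta'}$ of the first case.
Passing to the limit in \eqref{eq:curve}, we obtain
\[
\exp\big(\tau\Ad(m(\gamma))x_K\big)\,wo\in\Lambda.
\]
Here $w$ and $x_K$ depend neither on $\tau$ nor on $\gamma$.
The system $\Sigma$ is reduced, so the subgroup $G_\beta$ generated by $\exp(\fg_{\pm\beta})$ is locally isomorphic to $\SO(d+1,1)$, with $d=\dim\fg_\beta$.
Hence $M_0^\circ$ is transitive on the lines of $\fg_\beta$.
By Lemma~\ref{lem:holonomy}, the set $\Lambda$ contains $\exp(\fg_\beta)wo$, and thus its closure, which is the sphere $C=G_\beta wo$.

\head{Step 3}{Conclusion.}

We have $w\beta=-\beta$, so $C=wG_\beta o$.
As $K$ has type $\mathrm A$, there is $w'\in W_{K\setminus\{\alpha\}}$ with $w'\alpha=\beta$.
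The image of $C$ in $\Fl_\alpha$ is then $ww'G_\alpha o_\alpha$, which is also the image of an $\alpha$-panel.
So $C$ meets $D_\alpha(\xi)$ for every flag $\xi$, and Lemma~\ref{lem:saturation} applies.
\end{proof}

The following is a more precise form of Theorem~\ref{thm:dichotomy}.

\begin{thm}\label{thm:tech}
Suppose that $\Lambda\neq\Fl$.
For every $h\in\Gamma\setminus\{1\}$, the flags in $\Lambda$ that are free for $h$ form a dense open subset of $\Lambda$.
\end{thm}

\begin{proof}
The Lie algebra of the closure of $\Gamma$ is an ideal of $\fg$.
It is not $\fg$, because $\Lambda\neq\Fl$, so $\Gamma$ is discrete.
By Lemma~\ref{lem:torsion}, we may assume that $h$ has infinite order, hence generates an unbounded subgroup.
By Corollary~\ref{cor:domestic}(iii), it suffices to find $\delta\in\Delta$ such that generic flags in $\Lambda$ are $\delta$-safe and $\iota\delta$-safe.
Any $\delta\in\Theta\cap\iota\Theta$ will do, so we assume that this set is empty.
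Choose $\alpha\in\Delta$ such that $\Lambda$ is not $\alpha$-saturated.

\head{Case 1}{$\alpha\notin J_h$.}

By Proposition~\ref{prop:nondomestic}, we can take $\delta=\alpha$.

\head{Case 2}{$\alpha\in J_h$.}

By Proposition~\ref{prop:domestic}, the group $T^\circ$ centralizes $\fm_*$.
Let $K$ be a component of $J_h$, and let $\delta\notin K$ be adjacent to $K$.
Then $\iota\delta$ is adjacent to $K$ too, and neither root lies in $J_h$.
Each of $\fm_\delta$ and $\fm_{\iota\delta}$ is $0$ or $\fm_*$, so $T^\circ$ acts trivially on $Mo_\delta$ and on $Mo_{\iota\delta}$.
The conditions $z_t\xi\pitchfork_\delta\xi$ and $z_t\xi\pitchfork_{\iota\delta}\xi$ therefore only depend on the class of $t$ in the finite group $T/T^\circ$.
Each of them holds for generic $\xi$, and we conclude by Lemma~\ref{lem:safe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If the action of $\Gamma$ on $\Fl$ is not minimal, then $\Lambda\neq\Fl$.
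Given a finite set $S\subseteq\Gamma\setminus\{1\}$, Theorem~\ref{thm:tech} provides a flag in $\Lambda$ that is free for all $h\in S$.
Lemma~\ref{lem:pingpong} gives a partner of $S$.
\end{proof}

\subsection{Groups in which the limit set does not matter}

\begin{proof}[Proof of Corollary~\ref{cor:Pnai}]
Let $h\in\Gamma$ have infinite order.
As above, it suffices to find $\delta$ such that generic flags are $\delta$-safe and $\iota\delta$-safe.
We may assume that $\Theta\cap\iota\Theta=\varnothing$, which disposes of (iii).

In case (i), take $\delta\in\iota\Theta$, so that $\delta\notin J_h$ and all flags in $\Omega$ are $\iota\delta$-safe.
The non-open $G$-orbits in $\Fl_\delta\times\Fl_{\iota\delta}$ have codimension at least $2$, $4$, $4$ and $8$ respectively.
The ideal $\fm_\delta$ is $\mathfrak{sl}_2(\CC)$ in the first group, $\mathfrak{sl}_2(\HH)$ or $\mathfrak{sl}_3(\HH)$ in the next two, and $\mathfrak{so}(9,1)$ in the last.
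The orbits of $T$ in $Mo_\delta$ thus have dimension at most $1$, $3$, $3$ and $4$.
By Corollary~\ref{cor:domestic}(ii), generic flags are $\delta$-safe.

In case (ii), we show that our assumption is impossible.
After replacing $h$ by $h^{-1}$ if needed, $\Theta$ consists of the first simple root only.
As in the proof of Proposition~\ref{prop:structure}, we have $X\neq0$.
So a lift of $h$ to $\GL_4(\Z)$ has one eigenvalue $\lambda$ with $|\lambda|>1$, and three of modulus $|\lambda|^{-1/3}$.
Its characteristic polynomial is irreducible, since each factor must have a root of modulus at least one.
One of the small eigenvalues is real; call it $\nu$.
Applying to $\lambda\nu^3=\pm1$ a Galois automorphism that sends $\nu$ to $\lambda$, we get $|\lambda|^{8/3}=1$, which is absurd.
\end{proof}

\section{Groups with full limit set}\label{sec:full}

\subsection{Towards the proof of Theorem~\ref{thm:single}}

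When $\Lambda=\Fl$, generic flags need not be safe, but every flag is available.
We will use flags whose images are not rotated by $T^\circ$.
Let $h$ be as in Section~\ref{sec:powers}.
We call $\alpha\in\Delta$ \textbf{tame} if $T^\circ$ has a fixed point in $Mo_\alpha$.
This holds whenever the compact manifold $Mo_\alpha$ has non-zero Euler characteristic, and in particular for every gap.

\begin{lem}\label{lem:tame}
Let $\alpha$ and $\iota\alpha$ be tame, and assume one of the following.
\begin{enumerate}
\item $\dim\fm_\alpha\neq\dim\fm_{\iota\alpha}$.
\item $\alpha=\iota\alpha$, and there is $m\in M$ such that $m\sigma$ centralizes $\fm_\alpha$ and $\alpha\notin J(m)$.
\end{enumerate}
Then some flag is both $\alpha$-safe and $\iota\alpha$-safe.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:independent}
\fn(\xi_\alpha)\cap\fs=\fn(\xi_{\iota\alpha})\cap\fs=0\qquad\text{for generic }\xi.
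\end{equation}
Let $\xi\in\Omega$ and $0\neq Y\in\fn(\xi_\alpha)\cap\fs$.
By Lemma~\ref{lem:projection}, we have $0\neq\bar Y\in\fm_{\iota\alpha}$ and $\Ad(\sigma)\bar Y\in\fm_\alpha$.
Since $\sigma$ permutes the simple ideals of $\fm$, this contradicts (i).
Under (ii), we get $Y\in\fk_\alpha(m,\xi)$, which is generically zero.
The same argument applies to $\iota\alpha$.

Let $\mathcal Y$ be the image of $Mo$ in $\Fl_\alpha\times\Fl_{\iota\alpha}$.
It is $Mo_\alpha\times Mo_{\iota\alpha}$ in case (i) and a diagonal in case (ii).
So $T^\circ$ fixes a point $y=(y_1,y_2)$ of $\mathcal Y$.
Let $\phi\colon\Omega\to\mathcal Y$ be induced by $z_1$, and let $\psi\colon\Omega\to Mo^-_{\iota\alpha}$ be induced by $\pi'$.
Both are submersions.
By Lemma~\ref{lem:projection}, the covectors at $\xi$ pulled back by $\phi$ lie in $\Ad(\sigma^{-1})\fq^-$, and those pulled back by $\psi$ lie in $\fn(\xi_{\iota\alpha})\cap\fq$.
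So $(\phi,\psi)$ is a submersion at every $\xi$ satisfying \eqref{eq:independent}.
The set of such flags is $M$-invariant, hence it meets the fiber $\phi^{-1}(y)$.
It follows that $\psi(\phi^{-1}(y))$ has non-empty interior in $Mo^-_{\iota\alpha}$.

A flag $\xi\in\phi^{-1}(y)$ is $\alpha$-safe if and only if $\psi(\xi)$ is opposite to every point of the finite set $Ty_1$.
The $\alpha$-safe flags therefore form a non-empty Zariski-open subset of the fiber.
By symmetry, so do the $\iota\alpha$-safe flags.
The fiber is irreducible: it is Zariski-open in an orbit of $\sigma^{-1}U^-M_y\sigma$, where $M_y$ is the parabolic subgroup of $M$ fixing $y$.
So the two subsets meet.
\end{proof}

\begin{prop}\label{prop:exists}
If $h$ generates an unbounded subgroup and is not exceptional, then some flag is free for $h$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:domestic}(iii), we may assume that $\Theta\cap\iota\Theta=\varnothing$, and it suffices to find a root to which Lemma~\ref{lem:tame} applies.
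Its first condition covers every gap $\alpha$ for which $\iota\alpha$ is tame.
Recall that the Grassmannian of $j$-planes in $\R^d$ has non-zero Euler characteristic, unless $d$ is even and $j$ is odd.

\head{Case 1}{$G$ is not split.}

Since $\iota\neq1$, the group $G$ is complex, or $\PGL_n(\HH)$, or $\mathrm E_{6(-26)}$.
All root spaces have even dimension, hence so do the Bruhat cells of each $Mo_\alpha$.
So every root is tame, and any gap will do.

\head{Case 2}{$G$ is split of type $\mathrm D_r$ or $\mathrm E_6$.}

In type $\mathrm D_r$, let $\alpha$ be the unique gap.
Then $Mo_{\iota\alpha}$ is the space of lines in $\R^r$ with $r$ odd, so $\iota\alpha$ is tame.

In type $\mathrm E_6$, up to symmetry, $\Theta$ is one of $\{1\}$, $\{3\}$, $\{1,3\}$ and $\{1,5\}$.
If $\Theta=\{1\}$, then $Mo_6$ is the quadric $(S^4\times S^4)/\{\pm1\}$, of Euler characteristic $2$, and we take $\alpha=1$.
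If $\Theta$ is $\{3\}$ or $\{1,3\}$, then $Mo_5$ is the Grassmannian of planes in $\R^5$, and we take $\alpha=3$.

If $\Theta=\{1,5\}$, we take $\alpha=4$.
It is tame, since $Mo_4$ is the Grassmannian of planes in $\R^4$.
By Proposition~\ref{prop:structure}, all the sets $J(m)$ are empty.
It remains to find $m\in M$ such that $m\sigma$ centralizes $\fm_4$.
If $E=0$, take $m=1$.
Otherwise, the set $I'$ of simple roots vanishing on $X$ is $I\cup\{1\}$ or $I\cup\{5\}$.
In the centralizer of $X$, the element $H$ is dominant and conjugate to $-H$.
So the node $I'\setminus I$ is fixed by $\iota_{I'}$, which forces $I'=I\cup\{5\}$, of type $\mathrm D_5$.
Now $H$ lies in the span of the coroots of $I'$ and is killed by $I$.
It is therefore a multiple of the coroot of the highest root $\mu$ of $\Sigma_{I'}$.
A representative $\sigma_0$ of $s_\mu$ in the rank one subgroup attached to $\mu$ fixes $X$, negates $H$ and centralizes $\fm_4$.
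We take $m=\sigma_0\sigma^{-1}$.

\head{Case 3}{$G=\PGL_n(\R)$.}

Identify $\Delta$ with $\{1,\dots,n-1\}$, so that $\iota k=n-k$.
The gaps cut $[0,n]$ into intervals $[b,c]$, which correspond to the diagonal blocks of $M$.
Lift $T^\circ$ to a torus in $\SL_n(\R)$, and call an interval \textbf{rotating} if this torus fixes no non-zero vector of the block.
A rotating interval has even length.
A root fails to be tame exactly when it lies in a rotating interval, at odd distance from the ends.

If $n$ is even, let $k$ be a gap closest to $n/2$.
Then $n-k$ lies in an interval having $k$ as an end, at even distance from $k$.
So $n-k$ is tame.

Let now $n$ be odd, and suppose that Lemma~\ref{lem:tame}(i) applies to no root.
Then $n-k$ is not tame for any gap $k$.
Since $n$ is odd, some interval is not rotating; let $[b,c]$ be any such interval.
All roots in $[b,c]$ are tame, so $[n-c,n-b]$ contains no gap.
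One of $b$, $c$ is a gap $k$, and $n-k$ is interior to a rotating interval.
That interval thus contains $[n-c,n-b]$ properly.
If $c-b\geq2$, let $k'$ be the neighbor of $k$ in $[b,c]$.
Then $k'$ and $n-k'$ are tame, and they are interior to intervals of different lengths, which we have excluded.
So $c=b+1$.

Of two consecutive roots, at least one is tame, so $b$ and $c$ are not both gaps.
Hence $[b,c]$ is $[0,1]$ or $[n-1,n]$.
These cannot both occur, as $\Theta\cap\iota\Theta=\varnothing$.
The fixed space of $T^\circ$ is therefore a line, which forms the first or the last block.
The group $\SL_2(\R)$ acts trivially on this line.
The eigenvalues of $H$ on an eigenspace of $X$ are symmetric about $0$, so the line is the whole eigenspace of $X$ for its largest or smallest eigenvalue.
Finally, the fixed space of $T^\circ$ is the sum of the generalized eigenspaces of $h$ for the eigenvalues that have a real power.
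Thus $h$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may assume that $h\neq1$, and by Theorem~\ref{thm:dichotomy}, that $\Lambda=\Fl$.
The group $\langle h\rangle$ is finite or unbounded.
Lemma~\ref{lem:torsion} or Proposition~\ref{prop:exists} provides a free flag, and Lemma~\ref{lem:pingpong} provides a partner.
\end{proof}

\subsection{Examples}

The first example shows that exceptional elements cannot be allowed in Proposition~\ref{prop:exists}.

\begin{exe}\label{exe:odd}
Let $n=2l+1$, let $R_\theta$ be the plane rotation of angle $\theta$, and let
\[
h=\diag(\lambda,r_1R_{\theta_1},\dots,r_lR_{\theta_l})\in\SL_n(\R)=\PGL_n(\R),
\]
where $\lambda>r_i>0$ and $\pi,\theta_1,\dots,\theta_l$ are linearly independent over $\Q$.
Then $T=\SO(2)^l$ is connected and contains $t_1=\diag(1,-1,\dots,-1)$.
For even $k$, we have $t_1\Pi=-\Pi$ on $V_k=\bigwedge^k\R^n$.
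So the function $t\mapsto f_k(\xi)(t\Pi p_k(\xi))$ has a zero, and no flag is $k$-safe.
As one of $k$ and $n-k$ is always even, no flag is free for $h$.
By Theorem~\ref{thm:tech}, every Zariski-dense subgroup containing $h$ acts minimally on $\Fl$.
For $n=3$, this phenomenon was found in \cite{DH24}.

Take for $h$ the companion matrix $h_0\in\SL_3(\Z)$ of $x^3-x-1$.
The Zariski closure of $\langle h_0\rangle$ is a maximal torus, whose six roots are permuted transitively by the Galois group.
Every non-abelian free subgroup of $\SL_3(\Z)$ containing $h_0$ is therefore Zariski-dense, and would act minimally on $\Fl$.
\end{exe}

The second example shows that the hypothesis $\Lambda\neq\Fl$ is needed in Theorem~\ref{thm:tech}, even in a group without exceptional elements.

\begin{exe}\label{exe:six}
Let $h=\diag(h_0,h_0)\in\PGL_6(\Z)$.
Then $\Theta=\{2\}$ and $\R^6=\R^2\oplus\CC^2$, where $T$ acts on $\CC^2$ by the scalars of modulus one.
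As in Example~\ref{exe:odd}, no flag is $3$-safe or $5$-safe.
So a free flag must be $4$-safe.
For $\xi\in\Omega$, let $P_1=\xi_4\cap\CC^2$, and let $P_2$ be the projection of $\xi_2$ to $\CC^2$.
Every pair of real planes arises in this way, and $\xi$ is $4$-safe if and only if $e^{i\theta}P_1\cap P_2=0$ for all $\theta$.
For $P_1=\R\times\R$ and $P_2=\R\times i\R$, the relevant determinant is $\pm\sin\theta\cos\theta$, which changes sign.
Hence the flags that are not free for $h$ contain a non-empty open set.
Finitely many translates of this set under $\PGL_6(\Z)$ cover $\Fl$.
So there are finitely many conjugates of $h$ with no common free flag, although each of them has a partner.
\end{exe}

\subsection{Units of group rings}

\begin{proof}[Proof of Corollary~\ref{cor:units}]
Write $\R[\mathscr G]=\prod_i\mathrm M_{n_i}(D_i)$ with $D_i\in\{\R,\CC,\HH\}$.
Conjugation by units preserves the lattice $\Z[\mathscr G]$, so the image of $\Z[\mathscr G]^\times$ in $\prod_i\PGL_{n_i}(D_i)$ is discrete.
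It is a lattice by the theorem of Borel and Harish-Chandra.
The image of $u$ has infinite order, so its projection $h$ to some factor $G=\PGL_{n_i}(D_i)$ generates an unbounded subgroup.
This subgroup is infinite cyclic and discrete.
By the Borel density theorem, the projection $\Gamma$ of $\Z[\mathscr G]^\times$ is Zariski-dense in $G$.

Under (i), the group $G$ is not $\PGL_n(\R)$ with $n\geq3$ odd.
Under (ii), every eigenvalue of $h$ has a real power.
In both cases $h$ is not exceptional, so it has a partner $\gamma\in\Gamma$ by Theorem~\ref{thm:single}.
Then $u$ and any unit lifting $\gamma$ form a basis of a free group.
\end{proof}

\end{document}
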